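# The dynamical attractor of a quenched Bose polaron at weak coupling.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact evolution of a mobile impurity in a homogeneous Bose Einstein condensate (BEC) at zero temperature. The model is the Fröhlich Hamiltonian with an ultraviolet cutoff and no infrared cutoff. The coupling $g$ is small but fixed, all multi-phonon processes are kept, and the limit $t\to\infty$ is taken first. For any initial Mach number we prove that the impurity becomes subsonic, up to a margin $\delta_g=g^{1/5}[\ln(1/g)]^{3/10}$. The long time average of the probability of a Mach number above $1+\delta$ is $O((\delta_g/\delta)^{10/3})$. A wave packet of bounded energy asymptotically travels no faster than $1+O(\delta_g)$ times the speed of sound. This establishes, in the weak coupling sense, the attractor conjectured by Boyanovsky, Jasnow, Wu and Coalson. The literal form of that conjecture fails, because dressing leaves a supersonic weight of order at least $g^2$.

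## I. Introduction.

An impurity in a BEC is dressed by phonons and forms a Bose polaron, a quasiparticle in the sense of Landau and Pekar [1] that has been observed with ultracold atoms [2]. A supersonic impurity can also emit real phonons. Landau's criterion suggests that this Cerenkov emission continues until the impurity is subsonic.

Relaxation and dressing after a quench were studied to second order in the coupling in ref. [3], with a master equation, and in ref. [4], with the Weisskopf-Wigner method. Ref. [4] found a decay rate $\propto(\beta-1)^3$ for Mach number $\beta>1$, using states with at most one phonon. Its authors conjectured that for any initial $\beta$ a multi-phonon cascade ends on a *dynamical attractor* with $\beta\le1$.

The evidence for this picture comes from limits and approximations. The Boltzmann equation describes the cascade [5], but its derivations reach only times of order $g^{-2}$ [6]. A coherent state ansatz gives a mean velocity that tends to the speed of sound [7]. Deceleration has been proved for the classical mean field equations of a heavy impurity [8].

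The rigorous results for the quantum Hamiltonian are mainly spectral. A stable polaron exists at subsonic momenta [9]. Smooth supersonic mass shells are excluded if the coupling is strongly suppressed in the infrared [10]. The decay of the bare state has been established for massive bosons [11]. To our knowledge, no theorem controls the velocity of a supersonic quantum impurity in a BEC at infinite time.

**Motivation and main results:** The conjecture concerns times so long that no expansion in the number of phonons is controlled. One must also exclude that the impurity reabsorbs its radiation, or binds phonons and travels with them faster than sound.

We do not follow the cascade. Instead we bound the velocity in *every* approximately stationary state of the full Hamiltonian. It suffices to examine a state in which the quantity of interest is extremal. In such a state a virial identity shows that there are very few phonons near the impurity moving at an angle to its path. A supersonic impurity would produce such phonons, so the state must be nearly subsonic. This yields the bounds quoted in the abstract, and a bound on revivals of the fidelity.

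The article is organized as follows. Section II gives the model and the precise statement. Sections III to V analyze stationary states, and section VI turns the bounds into statements about the dynamics. Section VII compares the method with ref. [10], section VIII discusses its limits, and section IX concludes. Technical estimates are in three appendices.

## II. The model.

We set $\hbar$, the impurity mass $M$ and the speed of sound equal to one. The impurity has position $X$ and velocity $V=-i\nabla_X$, so its Mach number is $|V|$. The Hamiltonian is

$$H=\tfrac12V^2+H_f+g\int d^3k\,v(k)\big(e^{-ik\cdot X}b_k^\dagger+e^{ik\cdot X}b_k\big),\qquad H_f=d\Gamma(\omega),$$

$$\omega(k)=|k|\sqrt{1+k^2/k^{*2}},\qquad v(k)=\varrho(k)\,|k|/\sqrt{2\pi\omega(k)} .$$

Here $d\Gamma$ denotes second quantization, and $g=\lambda M$ in the notation of ref. [4]. The cutoff $\varrho$ is real, smooth and radial. It equals $1$ for $|k|\le3$ and vanishes for $|k|\ge\Lambda$. Modes beyond the cutoff are free, and we keep only those with $|k|<\Lambda+1$. With $\omega'=d\omega/d|k|$ we have

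$$|k|\le\omega\le|k|\omega'\le C|k|,\qquad |v|+|k||\nabla v|\le C|k|^{1/2},\qquad v^2\ge c_0|k|\ \text{ for }|k|\le3. \tag{2.1}$$

At total momentum $P$, the Lee-Low-Pines transformation [12] gives

$$H=H_0+g\Phi(v),\qquad H_0=\tfrac12V^2+H_f,\qquad V=P-d\Gamma(k),\qquad \Phi(f)=b(f)+b^\dagger(f).$$

This operator is self-adjoint on the domain of $H_0$ by the Kato-Rellich theorem.

Fix any $K\ge1$. Let $\Psi$ be a normalized state whose total momentum is either sharp or distributed within $|P|\le K$. Define $\Psi_t=e^{-iHt}\Psi$ and

$$\eta=\|\mathbf 1(H>K)\Psi\|^2,\qquad p_T(\delta)=\frac1T\int_0^T\|\mathbf 1(|V|\ge1+\delta)\Psi_t\|^2dt,$$

$$L=\ln(1/g),\qquad \delta_g=g^{1/5}L^{3/10}.$$

**Theorem.** *There are $g_0,c_0,C>0$, depending only on $K,k^*,\varrho$, such that the following holds for $0<g\le g_0$.*

**a)** *For $0<\delta\le1$,*
$$c_0\,g^2(1-\eta)\le\liminf_{T\to\infty}p_T(\delta)\le\limsup_{T\to\infty}p_T(\delta)\le C(\delta_g/\delta)^{10/3}+\eta .$$

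**b)** *If $\Psi$ is a wave packet, then*
$$\limsup_{t\to\infty}\big\|\mathbf 1\big(|X|\ge(1+C\delta_g)t\big)\Psi_t\big\|^2\le\eta .$$

**c)** *For $1\le|P|\le K$, every eigenvalue $E\le K$ of $H$ at momentum $P$ obeys $E\le|P|-\tfrac12+C\delta_g$.*

For states with energy at most $K$ we have $\eta=0$. The quench of ref. [4] starts from the phonon vacuum $|0\rangle$ with $|P|=\beta_i$. Its energy has mean $\beta_i^2/2$ and variance $g^2\|v\|^2$. The choice $K=\beta_i^2/2+1$ therefore gives $\eta\le g^2\|v\|^2$.

Below, $C$ and $c_0$ may change from line to line. They never depend on $g$, $\delta$ or the auxiliary parameters.

## III. Stationary sequences.

Until section VI we fix $|P|\le K+1$ and a point $E\le K+1$ of the spectrum of $H$. Let $W=1+H_f$, so that $|V|\le CW$. For a weight $u(k)$ write $\|f\|_u=\|f/\sqrt u\|_{L^2}$. Appendix A shows that

$$\|d\Gamma(r)W^{-1}\|\le C\|\omega^{-1/2}r\,\omega^{-1/2}\|,\qquad\|\Phi(f)W^{-1/2}\|\le C\|f\|_\omega,\qquad\|W^m\mathbf 1(H\le K+2)\|\le C_m. \tag{3.1}$$

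It also shows that powers of $W$ can be moved through all operators used here at the cost of a constant.

We call a sequence $\phi_j$ *stationary* if $\|(H-E)\phi_j\|\to0$ and $\sup_j\|W^m\phi_j\|<\infty$ for every $m$. Such sequences form a vector space. They include the eigenstates, and they also include states with any amount of distant radiation.

By interpolation, $\|W^m(H-E)\phi_j\|\to0$. Likewise, projecting $\phi_j$ on a fixed energy window around $E$ changes it by $o(1)$ in each norm $\|W^m\cdot\|$. Hence $\limsup\|W^m\phi_j\|\le C_m$ for normalized stationary sequences.

### Extremal sequences.

Let $F(V)$ be real, smooth and constant outside a ball, and let $0<\mu<1$. For a unit vector $n$ define

$$G_n=F(V)+\mu\,n\cdot V .$$

Take the supremum of $\langle\psi,G_n\psi\rangle$ over all $n$ and all normalized $\psi$ in the window $|H-E|\le\nu$. Let $G_*$ be its limit as $\nu\downarrow0$. Then for every stationary sequence and every unit vector $n'$,

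$$\liminf\langle\phi_j,(G_*-G_{n'})\phi_j\rangle\ge0. \tag{3.2}$$

By compactness of the sphere there are a direction $n$ and a normalized stationary sequence $\psi_j$ with $\langle G_n\rangle\to G_*$. From now on $\langle\cdot\rangle$ denotes the expectation in $\psi_j$. We call $\psi_j$ *extremal for $F$*; its subsequences are extremal too.

Adding (3.2) for $n'$ and $-n'$ shows that every normalized stationary sequence obeys

$$\limsup\langle\phi_j,F\phi_j\rangle\le G_*\le\liminf\langle F\rangle+C\mu. \tag{3.3}$$

So it is enough to bound $\langle F\rangle$ uniformly in $\mu$. The purpose of the term $\mu\,n\cdot V$ is the following property.

**Lemma 1.** *Let $e\perp n$ be a unit vector and $V_e=e\cdot V$. Let $Q_j$ be symmetric operators that change $H_f$ by a uniformly bounded amount and satisfy*

$$\|Q_jW^{-1}\|\le C,\qquad\|[H,Q_j]W^{-2}\|\to0,\qquad\|[G_n,Q_j]W^{-1}\|\to0. \tag{3.4}$$

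*Then $\mathrm{Re}\langle V_eQ_j\rangle\to0$.*

*Proof.* Put $S=G_*-G_n$, and call a stationary sequence *null* if $\langle\phi_j,S\phi_j\rangle\to0$. Suppose $\phi_j$ is null and $\phi_j'$ is stationary. Applying (3.2) to $\phi_j+z\phi'_j$, with $z$ small and complex, gives $\langle\phi'_j,S\phi_j\rangle\to0$. In particular the null sequences form a vector space.

By (3.4), $Q_j\psi_j$ and $Q_j^2\psi_j$ are stationary. Since $\psi_j$ is null,

$$\langle Q_j\psi_j,SQ_j\psi_j\rangle=\langle Q_j^2\psi_j,S\psi_j\rangle+o(1)\to0 .$$

Thus $\psi_j\pm Q_j\psi_j$ are both null.

Now use (3.2) with $n'=n\cos\alpha+e\sin\alpha$. For a null sequence it gives
$$\limsup\,\sin\alpha\,\langle\phi_j,V_e\phi_j\rangle\le\text{const}\cdot(1-\cos\alpha).$$
Letting $\alpha\to0^\pm$ shows that $\langle\phi_j,V_e\phi_j\rangle\to0$. Subtracting this statement for the two sequences $\psi_j\pm Q_j\psi_j$ proves the lemma. ∎

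## IV. Transverse virial identity.

### A. The identity.

Fix a unit vector $e$. Let $k_e=e\cdot k$, and let $y=i\,\partial/\partial k_e$ be the phonon coordinate along $e$, measured from the impurity. We dilate the phonon momenta along $e$, with two cutoffs.

The function $\chi(k)\in[0,1]$ is smooth and radial. It is supported in $\sigma\le|k|\le\Lambda+1-\sigma$, equals $1$ on $2\sigma\le|k|\le\Lambda+1-2\sigma$, and has $|\nabla\chi|\le C/\sigma$. The function $\vartheta\in C_c^\infty(\mathbb R)$ takes values in $[0,1]$ and equals $1$ near $0$. Set $\vartheta_R=\vartheta(y/R)$ and $s_R=\int_0^y\vartheta(x/R)^2dx$. Define

$$a=\tfrac12\chi(k_es_R+s_Rk_e)\chi,\qquad q=i[k_e,a]=\tfrac12\chi(k_e\vartheta_R^2+\vartheta_R^2k_e)\chi,$$

$$D=d\Gamma(a),\qquad Q=V_e+d\Gamma(q),$$

$$m_e=k_e\sqrt{\omega'/|k|},\qquad\tau_e=\vartheta_R\,\chi\,m_e,\qquad v_e=(k_e\partial_{k_e}+\tfrac12)v .$$

The operator $Q$ is the momentum along $e$ of the impurity together with the phonons in a slab of width $\sim R$ around it. It is almost conserved, because phonons cross the smooth boundary of the slab at a rate $O(1/R)$.

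Appendix B shows that one can choose $\sigma_j\to0$ and $R_j\to\infty$ so that $Q_j$ satisfies (3.4) and

$$\|\omega^{-1/2}(i[\omega,a]-\tau_e^\dagger\tau_e)\omega^{-1/2}\|\to0,\qquad\|av-iv_e\|_\omega\to0. \tag{4.1}$$

We suppress the index $j$ on these operators. For each $j$ the operator $DW^{-1}$ is bounded. After replacing $\psi_j$ by a sufficiently sparse subsequence, we therefore have

$$|\langle i[H,D]\rangle|\le2\|(H-E)\psi_j\|\,\|D\psi_j\|\to0 .$$

The operator $a$ commutes with the components of $k$ orthogonal to $e$. Hence

$$i[\tfrac12V^2,D]=-\tfrac12\{V_e,d\Gamma(q)\}=V_e^2-\tfrac12\{V_e,Q\}.$$

Also $i[H_f,D]=d\Gamma(i[\omega,a])$ and $i[\Phi(v),D]=-\Phi(iav)$. Together with (4.1) these give

$$\langle d\Gamma(\tau_e^\dagger\tau_e)\rangle+\langle V_e^2\rangle-\mathrm{Re}\langle V_eQ\rangle\le2g\|b(v_e)\psi_j\|+o(1). \tag{4.2}$$

The first two terms are nonnegative whatever the speed of the impurity. The third is the recoil term. For $e\perp n$ it tends to zero by Lemma 1.

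### B. Few phonons near the impurity.

Let $f_V(k)$ be a measurable family of functions labelled by the velocity. Define $B(f)=\int d^3k\,\overline{f_V(k)}\,b_k$, with $V$ standing to the left of $b_k$. Explicitly,

$$(B(f)\psi)(k_1,\dots,k_N)=\sqrt{N+1}\int d^3k\,\overline{f_{P-k_1-\dots-k_N}(k)}\;\psi(k,k_1,\dots,k_N). \tag{4.3}$$

For families, $\|f\|_u$ includes a supremum over $V$. The Cauchy-Schwarz inequality gives $\|B(f)W^{-1/2}\|\le\|f\|_\omega$. We call $f$ *admissible* if its values lie in a $\|\cdot\|_\omega$-compact set.

Take orthonormal $e_1,e_2\perp n$ and introduce the weight

$$w=m_{e_1}^2+m_{e_2}^2+g^2\omega=|n\times k|^2\,\omega'/|k|+g^2\omega .$$

If $\theta$ is the angle between $k$ and $n$, then $|k|(\sin^2\theta+g^2)\le w\le C\omega$. Integrating over $\theta$ and using (2.1),

$$\|v\|_w^2+\|v_e\|_w^2\le CL. \tag{4.4}$$

**Lemma 2.** *For admissible $f$,*
$$\|B(f)\psi_j\|\le Cg\sqrt L\,\|f\|_w+o(1).$$
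*The error is uniform over families with values in the same compact set.*

*Proof.* Write $f=\sum_em_eh_e+g\sqrt\omega\,h_0$, where $e$ runs over $e_1,e_2$, and $h_e=m_ef/w$, $h_0=g\sqrt\omega f/w$. For each $V$,
$$\sum_e\|h_e\|^2+\|h_0\|^2=\|f_V\|_w^2 .$$

The functions $h_e$ lie in a compact subset of $L^2$, and $\chi\vartheta_R\to1$ strongly. Hence $m_eh_e-\tau_e^\dagger h_e=m_e(1-\chi\vartheta_R)h_e$ tends to zero in $\|\cdot\|_\omega$, uniformly in $V$. Replace $m_eh_e$ by $\tau_e^\dagger h_e$ in (4.3), and apply Cauchy-Schwarz at fixed $k_1,\dots,k_N$. This gives

$$\|B(f)\psi_j\|\le\|f\|_w\,Z_j^{1/2}+o(1),\qquad Z_j=\sum_e\langle d\Gamma(\tau_e^\dagger\tau_e)\rangle+g^2\langle H_f\rangle. \tag{4.5}$$

Now sum (4.2) over $e_1,e_2$, and use Lemma 1, (4.4), and (4.5) with $f=v_e$. The result is
$$Z_j\le Cg^2+Cg\sqrt L\,Z_j^{1/2}+o(1).$$
Thus $Z_j\le Cg^2L+o(1)$. ∎

## V. Cerenkov emission and dressing.

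### A. Stationarity of the phonon amplitude.

The energy cost of emitting a phonon is

$$\Delta(k,V)=\omega(k)+\tfrac12|V-k|^2-\tfrac12|V|^2 .$$

Let $f$ be real and admissible. From $b_kV=(V-k)b_k$ we obtain $[B(f),H_0]=B(\Delta f)$ and

$$[B(f),\Phi(v)]=(f_V,v)+\int d^3l\,v(l)\,b_l^\dagger B(f^l)+B(f)b(v)-\Phi(v)B(f).$$

Here $f^l_V=f_{V-l}$, and $(f_V,v)=\int f_Vv\,d^3k$ is a function of the operator $V$.

The last three terms are small. By Lemma 2, the second and fourth have expectations at most $Cg\sqrt L\|f\|_w+o(1)$. For the second we also used $\int|v(l)|\,\|b_l\psi_j\|\,d^3l\le\|v\|_\omega\langle H_f\rangle^{1/2}$. The third is at most
$$\|B(f)^\dagger\psi_j\|\,\|b(v)\psi_j\|\le C\|f\|_w\,gL+o(1),$$
by Lemma 2 and (4.4).

Stationarity gives $\langle[B(f),H]\rangle\to0$. Dividing by $g$, we find

$$\big|\langle(f_V,v)\rangle+g^{-1}\langle B(\Delta f)\rangle\big|\le CgL\,\|f\|_w+o(1). \tag{5.1}$$

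This inequality takes the place of Fermi's golden rule. It involves no expansion of the state.

### B. Upper bound: real phonons.

Let $V_1=\sqrt{2K+4}$. Choose $F\in[0,1]$ equal to $1$ for $1+\delta\le|V|\le V_1$ and supported in the shell $1+\delta/2\le|V|\le V_1+1$. Let $\psi_j$ be extremal for $F$.

For $V$ in this shell the Cerenkov condition $\Delta=0$ has solutions. For $0<\varepsilon\le c_0\delta$, appendix C constructs an admissible family $f^0$, vanishing for $V$ outside the shell, such that on the shell

$$(f^0_V,v)=1,\qquad|\Delta|\le\varepsilon\ \text{ on the support of }f^0_V,\qquad\|f^0\|_w^2\le C/(\varepsilon\delta^5). \tag{5.2}$$

The family $\Delta f^0$ is admissible too.

Use (5.1) with $f=Ff^0$, and let $p=\limsup\langle F\rangle$. Lemma 2 bounds $|\langle B(\Delta f)\rangle|$ by $\langle F\rangle^{1/2}\,Cg\sqrt L\,\varepsilon\|f^0\|_w+o(1)$. Hence

$$p\le C\sqrt{p\,L\varepsilon/\delta^5}+CgL/\sqrt{\varepsilon\delta^5}.$$

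The choice $\varepsilon=g^{2/3}\delta^{5/3}$ is allowed for small $g$. It gives
$$p\le CLg^{2/3}\delta^{-10/3}=C(\delta_g/\delta)^{10/3}.$$
By (3.3), with $\mu\to0$, this bound holds for every normalized stationary sequence $\phi_j$.

Larger velocities are controlled by the energy. For $|V|>V_1$ we have $H_0-E\ge1$. The weight of this region is therefore at most $\|(H_0-E)\phi_j\|^2\le Cg^2+o(1)$. We conclude that

$$\limsup\|\mathbf 1(|V|\ge1+\delta)\phi_j\|^2\le C(\delta_g/\delta)^{10/3},\qquad0<\delta\le1. \tag{5.3}$$

Integrate (5.3) over $\delta_g\le\delta\le1$. The region $|V|\ge2$ contributes at most $C\delta_g^{5/3}$ to the mean speed, by Cauchy-Schwarz. Thus

$$\limsup\langle\phi_j,|V|\phi_j\rangle\le u_*\equiv1+C\delta_g. \tag{5.4}$$

### C. Lower bound: virtual phonons.

Now let $F\in[0,1]$ vanish for $|V|\le2$ and equal $1$ for $|V|\ge5/2$. Let $\psi_j$ be extremal for $-F$, and take $f_V(k)=v(k)F(V-k)$.

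This family is admissible and has $\|f\|_w\le C\sqrt L$. Moreover $(f_V,v)\ge c_0$ for all $V$, since a ball of radius $5/2$ leaves a fixed volume of the ball $|k|\le3$ uncovered.

The relation $F(V-k)b_k=b_kF(V)$ gives $B(\Delta f)=B(\Delta v)F(V)$. Also $\|B(\Delta v)^\dagger\psi_j\|\le C+o(1)$, because $\Delta$ is linear in $V$. So (5.1) yields

$$c_0\le Cg^{-1}\langle F\rangle^{1/2}+CgL^{3/2}+o(1).$$

For small $g$ this forces $\liminf\langle F\rangle\ge c_0g^2$. By (3.3), with $\mu\to0$, every normalized stationary sequence obeys

$$\liminf\langle\phi_j,F\phi_j\rangle\ge c_0g^2. \tag{5.5}$$

## VI. Long time dynamics.

### A. Time averages.

Let $\Pi$ project on $|P|\le K+1$, $H\le K+1$. Write $\bar A_T=T^{-1}\int_0^Te^{iHt}Ae^{-iHt}dt$.

**Lemma 3.** *Let $A$ be a real Lipschitz function of $V$. Suppose $\limsup\langle\phi_j,A\phi_j\rangle\le\alpha$ for all normalized stationary sequences with $|P|,E\le K+1$. Then $\Pi\bar A_T\Pi\le(\alpha+o(1))\Pi$ as $T\to\infty$, uniformly in $P$.*

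*Proof.* Fix $\gamma>0$. We claim there is $\nu>0$ such that $\Pi A\Pi\le\alpha+\gamma$ on every energy window of width $\nu$, at every $|P|\le K+1$. Otherwise there are violating states in shrinking windows, and along a subsequence their momenta and energies converge to some $(P,E)$. Since $H_{P'}-H_P=(P'-P)\cdot V+\frac12|P'-P|^2$, these states form a stationary sequence at $(P,E)$. This contradicts the hypothesis.

The same bound then holds for $A'=\Pi\bar A_T\Pi$, which satisfies $\|[H,A']\|=O(1/T)$. Choose finitely many smooth real $h_i$, with supports of width at most $\nu$ and $\sum h_i^2=1$ on the energy range of $\Pi$. The Fourier representation of $h_i$ gives $[h_i(H),A']=O(1/T)$. Therefore
$$A'=\sum_ih_i(H)A'h_i(H)+O(1/T)\le\big(\alpha+\gamma+O(1/T)\big)\Pi .\qquad∎$$

*Proof of part a).* Take smooth $h_1,h_2$ with $h_1^2+h_2^2=1$, where $h_1=1$ below $K$ and $h_1=0$ above $K+1$. For bounded $A$ the same commutator estimate gives
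$$\bar A_T=\sum_ih_i(H)\bar A_Th_i(H)+O(1/T).$$
Also $\|h_2(H)\Psi\|^2\le\eta$, and $h_1(H)\Psi$ lies in the range of $\Pi$.

For the upper bound, take a Lipschitz $A$ between $\mathbf 1(|V|\ge1+\delta)$ and $\mathbf 1(|V|\ge1+\delta/2)$, and use Lemma 3 with (5.3). For the lower bound take $A=-F$, with $F$ as in section V C, and use (5.5). ∎

### B. Asymptotic speed.

We prove part b) with a propagation observable, in the manner of ref. [13]. By the triangle inequality it suffices to treat states in the range of $\Pi_0=\mathbf 1(|P|\le K,\,H\le K)$.

Fix a direction $e$. Let $\Theta$ be smooth, equal to $0$ below $\delta_g$ and to $1$ above $2\delta_g$, with $\Theta'=\zeta^2$ for some $\zeta\in C_c^\infty$. For large $t$ and $0\le s\le t$, put

$$N(s)=\Big\langle\Psi_s,\Theta\Big(\frac{X_e-u_*s}{t}\Big)\Psi_s\Big\rangle,\qquad\zeta_s=\zeta\Big(\frac{X_e-u_*s}{t}\Big).$$

Only the kinetic energy of the impurity fails to commute with $X$. Therefore

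$$N'(s)=t^{-1}\langle\zeta_s\Psi_s,(V_e-u_*)\zeta_s\Psi_s\rangle. \tag{6.1}$$

The operators $[H,\zeta_s]\Pi_0$, $[P,\zeta_s]$ and $\partial_s\zeta_s$ are $O(1/t)$. Let $h(P,H)$ be smooth, equal to $1$ on the range of $\Pi_0$ and to $0$ on the range of $1-\Pi$. Its Fourier representation gives
$$(1-\Pi)\zeta_s\Pi_0=(1-\Pi)[\zeta_s,h]\Pi_0=O(1/t).$$
Hence, for $s_0\le s\le s_0+2T$,

$$\zeta_s\Psi_s=e^{-iH(s-s_0)}\,\Pi\,\zeta_{s_0}\Psi_{s_0}+O(T/t).$$

The operator $V_e$ is bounded on both of these vectors, so we may make this replacement in (6.1).

Divide $[0,t]$ into intervals of length between $T$ and $2T$. On each one apply Lemma 3 with $A=V_e$ and (5.4). We obtain
$$N(t)\le N(0)+o_T(1)+O(T/t),$$
where $o_T(1)\to0$ as $T\to\infty$, uniformly in $t$.

Since $N(0)\to0$ as $t\to\infty$, taking $t\to\infty$ and then $T\to\infty$ gives $N(t)\to0$. So the probability that $X_e\ge(u_*+2\delta_g)t$ tends to zero. There is a finite set of directions with $\max_eX_e\ge|X|/(1+\delta_g)$, and this proves part b). ∎

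### C. Eigenvalues and fidelity.

Let $\psi$ be a normalized eigenvector and $u=\langle\psi,V\psi\rangle$. The constant sequence $\psi$ is stationary, so $|u|\le u_*$ by (5.4).

The derivation of (4.2) did not use extremality, so it applies to $\psi$ for any $e$. On a fixed vector, the strong limits in appendix B give $\langle V_eQ\rangle\to P_eu_e$ and $\langle d\Gamma(\tau_e^\dagger\tau_e)\rangle\to\langle d\Gamma(m_e^2)\rangle$. Sum over three orthogonal directions and use $\sum_em_e^2=|k|\omega'\ge\omega$. This gives $\langle H_f\rangle+\langle V^2\rangle\le P\cdot u+Cg$. For $|P|\ge1$ it follows that

$$E\le\tfrac12\langle V^2\rangle+\langle H_f\rangle+Cg\le P\cdot u-\tfrac12|u|^2+Cg\le|P|-\tfrac12+C\delta_g .$$

This proves part c). ∎

Consider the quench with $\beta_i>1$, $K=\beta_i^2/2+1$ and $(\beta_i-1)^2\ge4C\delta_g$. By part c), every eigenvalue is at least $c_0(\beta_i-1)^2$ away from the mean energy $\beta_i^2/2$. By Chebyshev's inequality, their total weight in the initial state is at most $Cg^2(\beta_i-1)^{-4}$. Wiener's theorem then bounds the mean fidelity:

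$$\lim_{T\to\infty}\frac1T\int_0^T|\langle0|e^{-iHt}|0\rangle|^2dt\le\frac{Cg^4}{(\beta_i-1)^8}. \tag{6.2}$$

### D. The attractor is the whole subsonic ball.

For a quench with $|P|\le1$, use the identity

$$H-\tfrac12P^2=\tfrac12|V-P|^2+d\Gamma(\omega-P\cdot k)+g\Phi(v).$$

The left side has expectation zero at all times. Completing the square bounds the last two terms below by $-g^2\int v^2(\omega-P\cdot k)^{-1}d^3k$. The angular integral of $(\omega-P\cdot k)^{-1}$ is at most $\frac{2\pi}{|k|}\ln\frac{\omega+|k|}{\omega-|k|}$, so the $k$ integral is bounded uniformly for $|P|\le1$. Hence

$$\langle\Psi_t,|V-P|^2\Psi_t\rangle\le Cg^2\qquad\text{for all }t .$$

Every subsonic velocity persists, so the threshold $1$ in the theorem cannot be lowered.

## VII. Relation to ref. [10].

The closest earlier work is that of De Roeck, Fröhlich and Pizzo on a particle coupled to bosons with $\omega=|k|$. Two of our ingredients appear there: virial identities for radial and transverse dilations, and a golden rule test function concentrated near the energy shell. They adapt an argument developed for atoms in ref. [14]. Localizing bosons in position space is also a standard device [15]. The differences are as follows.

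**i)** Ref. [10] treats eigenvectors that exist on an interval of momenta and are differentiable in $P$. Differentiability is needed there to control recoil. Lemma 1 controls recoil for approximate eigenvectors, with no regularity assumption. This is what gives access to the dynamics.

**ii)** Ref. [10] requires a form factor vanishing faster than $|k|^{11/2}$, which excludes the BEC. Its authors expected the result to hold for $|k|^s$ with any $s\ge-1/2$. Our proof of the theorem applies to $\omega=|k|$ and $v=\varrho|k|^s$ for all such $s$. Indeed (3.1), (4.1) and (4.4) still hold, and appendix C gives $\delta^\kappa$ with $\kappa=4+2s$ in place of $\delta^5$. The choice $\varepsilon=g^{2/3}\delta^{\kappa/3}$ then gives $\delta_g=(gL^{3/2})^{1/\kappa}$, and the exponent $10/3$ becomes $2\kappa/3$.

**iii)** Both works leave open a thin strip along the line $E=|P|-\frac12$. Outside our strip, part c) excludes all eigenvalues in the bounded region considered, at every momentum.

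## VIII. Discussion.

**The conjecture of ref. [4]:** That conjecture states that all amplitudes with impurity Mach number above $1$ vanish in the asymptotic state. The lower bound in part a) shows that this cannot hold exactly, since emission of a virtual phonon can leave the impurity supersonic. The upper bound shows that it does hold as $g\to0$, the regime considered in ref. [4], with $t\to\infty$ taken first. Part b) concerns the distance travelled, in which virtual fluctuations average out. For states of bounded energy the exceptional probability there is exactly zero.

**What is not proved:** We expect part b) to hold with any positive margin in place of $C\delta_g$, but we have not shown this. The two bounds in part a) do not match, and we expect the lower one to give the true order. The argument yields neither a relaxation time nor convergence of the state to a dressed impurity plus free phonons. Parts a) and (6.2) are time averages, whereas part b) is a true limit.

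**Region of validity:** The threshold $g_0$ depends on the initial energy and on the ultraviolet cutoff. Two-phonon vertices, which matter near a Feshbach resonance, are absent from the Fröhlich model, as they are in ref. [4].

## IX. Conclusion and further questions.

We have shown that the subsonic ball attracts the exact dynamics of a weakly coupled impurity in a BEC, up to errors that vanish as a power of the coupling. The proof needs no truncation in the number of phonons and no Markov approximation. It bounds the velocity of all approximately stationary states by applying a transverse virial identity to an extremal one.

The main remaining question is whether the margin $\delta_g$ can be removed at fixed coupling. This would require control of phonons that are nearly collinear with a nearly sonic impurity, on all scales.

## Appendix A: Operator bounds.

Since $\omega$ is bounded on the modes we keep, $\Phi(f)$, $B(f)$ and $d\Gamma(r)$ change $H_f$ by a bounded amount. Any such operator $A$ is a band matrix with respect to the projections $\mathbf 1(i\le W<i+1)$. Estimating each diagonal of the band separately shows that, up to a constant, $\|W^aAW^b\|$ depends only on $a+b$.

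The first two bounds in (3.1) now follow from $\|b(f)\psi\|\le\|f\|_\omega\|H_f^{1/2}\psi\|$ and
$$|\langle\phi,d\Gamma(r)\psi\rangle|\le\|\omega^{-1/2}r\,\omega^{-1/2}\|\,\|H_f^{1/2}\phi\|\,\|H_f^{1/2}\psi\| .$$

For the third, let $U=\min(W,\ell)^m$. The band structure gives $\|U\Phi(v)\psi\|\le C_m\|UW^{1/2}\psi\|$, uniformly in $\ell$. Since $W\le1+H_0$ and $U$ commutes with $H_0$,

$$\|UW^{1/2}\psi\|^2\le\|U\psi\|\big(\|U\psi\|+\|UH\psi\|+C_m\|UW^{1/2}\psi\|\big).$$

Letting $\ell\to\infty$ gives $\|W^{m+1/2}\psi\|\le C_m(\|W^m\psi\|+\|W^mH\psi\|)$. Iterating bounds each power of $W$ by a polynomial in $H$. As $H\ge-g^2\|v\|_\omega^2$, the claim follows.

## Appendix B: Commutators.

The operator $e^{i\xi y/R}$ translates $k_e$ by $\xi/R$. Let $u\in C_c^\infty(\mathbb R^3)$, and let $z$ be a function with $z'\in C_c^\infty(\mathbb R)$. Fourier transformation of $z$ and Taylor's formula give, in operator norm,

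$$i[u(k),z(y/R)]=R^{-1}(\partial_{k_e}u)\,z'(y/R)+O(R^{-2}). \tag{B1}$$

Next to a factor $\chi$, the functions $k$, $\omega^{\pm1/2}$, $\omega$ and $m_e$ may be replaced by functions in $C_c^\infty$. Use (B1) and $k_e\partial_{k_e}\omega=m_e^2$. At fixed $\sigma$,

$$i[\omega,a]-\tau_e^\dagger\tau_e,\quad[\omega,q],\quad[k,q]\;=\;O_\sigma(1/R), \tag{B2}$$

$$\omega^{-1/2}q\,\omega^{-1/2}=(k_e\chi^2/\omega)\,\vartheta_R^2+O_\sigma(1/R). \tag{B3}$$

The operators in (B2) act only on $|k|\ge\sigma$. Multiplying them by $\omega^{-1/2}$ on both sides therefore costs at most $1/\sigma$.

As $R\to\infty$ at fixed $\sigma$, we have $qv\to k_e\chi^2v$ and $av\to i\chi(k_e\partial_{k_e}+\frac12)\chi v$ in $\|\cdot\|_\omega$. The second limit uses $|s_R|\le|y|$ and $\chi v\in C_c^\infty$. As $\sigma\to0$ these limits tend to $k_ev$ and $iv_e$. This follows from (2.1) and dominated convergence, since $|k||\nabla\chi|\le C$ on the support of $v$.

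Choose $\sigma_j\to0$, and then $R_j$ so large that all errors in $R$ are below $1/j$. Then (4.1) holds. By (B3) and (3.1), $\|QW^{-1}\|\le C$.

By (B2), $[V,Q]W^{-1}$ and $[H_f,Q]W^{-1}$ tend to zero in norm. Since $Q=P_e-d\Gamma(k_e-q)$, we have $i[\Phi(v),Q]=\Phi(i(k_e-q)v)$, which tends to zero relative to $W^{1/2}$. Thus $\|[H,Q]W^{-2}\|\to0$. The Fourier representation of $F$, with the fact that $V$ commutes with $W$, gives $\|[F(V),Q]W^{-1}\|\to0$. This proves (3.4).

Finally, $\omega^{-1/2}q\,\omega^{-1/2}\to k_e/\omega$ and $\tau_e\omega^{-1/2}\to m_e\omega^{-1/2}$ strongly, as used in section VI C.

## Appendix C: Cerenkov phase space.

Let $1+\delta/2\le|V|\le V_1+1$. Write $r=|k|$, and let $\alpha$ be the angle between $k$ and $V$. Then

$$\Delta=r|V|(\cos\alpha_0-\cos\alpha),\qquad\cos\alpha_0=\frac{\omega/r+r/2}{|V|}.$$

Choose $r_0=c_1\delta$, with $c_1\le1$ so small that $\omega/r+r/2\le1+\delta/8$ for $r\le r_0$. Then $0<\cos\alpha_0\le1-\delta/4$. For $\varepsilon\le r_0/4$ define

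$$S_V=\{k:\ r_0/2\le r\le r_0,\ \ 0\le\Delta\le\varepsilon\}.$$

At fixed $r$, $\cos\alpha$ ranges over an interval of length $\varepsilon/(r|V|)$ inside $[-\frac12,1-\frac\delta4]$. So $\sin^2\alpha\ge\delta/8$ on $S_V$.

Let $e',e''$ be orthonormal and orthogonal to $V$. Whatever the direction $n$, we have $|n\times e'|^2+|n\times e''|^2\ge1$. The average of $|n\times k|^2$ over the azimuth around $V$ is therefore at least $\frac12r^2\sin^2\alpha$. The average of $w$ is then at least $r\delta/16$. With $v^2\ge c_0r$ we get

$$I_V\equiv\int_{S_V}wv^2\,d^3k\ge c_0\int_{r_0/2}^{r_0}r^2\,\frac{\varepsilon}{r}\,(r\delta)\,r\,dr\ge c_0\,\varepsilon\delta^5 .$$

Set $f^0_V=\mathbf 1_{S_V}\,wv/I_V$. Then $(f^0_V,v)=1$ and $\|f^0_V\|_w^2=1/I_V$, which is (5.2).

The boundary of $S_V$ has measure zero, so $f_V^0$ and $\Delta f_V^0$ are $\|\cdot\|_\omega$-continuous in $V$ on the compact shell. Both families are therefore admissible.
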